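\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cK}{{\mathcal K}}

\begin{document}

\title[$L^q$ norms of typical eigenfunctions]
{The range of exponents for improved $L^q$ norms of typical eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sogge and Zelditch proved that on a compact surface whose periodic geodesics have measure zero, every orthonormal basis of eigenfunctions has a density one subsequence along which the universal $L^q$ bounds improve from $O$ to $o$ for $2<q<6$. They left open the exponents $q\ge6$ and the higher dimensions. We show that their range is sharp. There is a smooth metric on $S^2$ whose periodic geodesics have measure zero, but for which a positive proportion of every eigenbasis saturates the bounds for all $6\le q\le\infty$. On the other hand, their theorem holds in every dimension $n$ for $2<q<2(n+1)/(n-1)$. It holds for all $2<q\le\infty$, including the critical exponent, if almost no geodesic returns to a point at a positive rate. We prove that this condition is satisfied on every real analytic manifold with at least one geodesic that is not closed.
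\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact connected boundaryless Riemannian manifold of dimension $n\ge2$, and let $\{e_j\}$ be an orthonormal basis of eigenfunctions,
$$-\Delta_ge_j=\la_j^2e_j,\qquad 0=\la_0<\la_1\le\la_2\le\cdots.$$
This paper concerns the size of $\|e_j\|_{L^q(M)}$ for most $j$. We write $N(\la)=\#\{j:\la_j\le\la\}$, and the density of a set $S$ of indices is the limit of $\#\{j\in S:\la_j\le\la\}/N(\la)$.

We begin with what is known. Let $q_c=2(n+1)/(n-1)$ be the critical exponent. The universal bounds of Sogge \cite{So88} are
\begin{equation}\label{1.1}
\|e_j\|_{L^q(M)}\lesssim\la_j^{\sigma(q)},\qquad
\sigma(q)=\begin{cases}\frac{n-1}2(\frac12-\frac1q),&2\le q\le q_c,\\[2pt]
n(\frac12-\frac1q)-\frac12,&q_c\le q\le\infty.\end{cases}
\end{equation}
Let $\Phi_t$ be the geodesic flow on $S^*M$, let $\mu$ be the Liouville probability measure, and let $\cP\subset S^*M$ be the set of periodic points. Sogge and Zelditch \cite{SZ} showed that if $n=2$ and
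\begin{equation}\label{1.2}
\mu(\cP)=0,
\end{equation}
which is the hypothesis of Duistermaat and Guillemin \cite{DG}, then for $2<q<6$
\begin{equation}\label{1.3}
\|e_j\|_{L^q(M)}=o(\la_j^{\sigma(q)})\quad\text{along a set of indices of density one.}
\end{equation}
They left open whether this is true for $q\ge6$, and whether there is such a result for $n\ge3$. Some hypothesis is needed. Bourgain (unpublished) and Han \cite{Han1} found a positive density of spherical harmonics on $S^2$ saturating \eqref{1.1}. Recently Han \cite{Han2} found, for each $n$ and $q$, an entire basis on $S^n$ that does so.

Improvements of \eqref{1.1} for all eigenfunctions are known under other hypotheses, often with logarithmic gains. For $q>q_c$ these concern geodesic loops or conjugate points \cite{SZ02,STZ,CG}. For $q<q_c$ they concern the expansion of the flow; see \cite{Bl} and its references. The critical exponent controls all the others, and there one has results for nonpositive curvature \cite{BS2,HS}. For density one subsequences, the critical exponent was treated by Hezari and Rivi\`ere \cite{HR} in negative curvature and by Sogge \cite{So16} for ergodic flows.

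We first show that \eqref{1.2} implies \eqref{1.3} for $2<q<q_c$ in every dimension. This is a short step from the Kakeya--Nikodym estimates of Blair and Sogge \cite{BS}. To reach the remaining exponents we use a larger set than $\cP$. For $z\in S^*M$ let $\gamma_z(t)$ be the base point of $\Phi_t(z)$. We say that $z\in\cR$ if $\gamma_z$ \emph{returns to a point at a positive rate}, that is, if there are $x\in M$, $L<\infty$ and times $0\le t_0<t_1<\cdots$ with
$$\gamma_z(t_k)=x,\qquad t_k\le L(k+1),\qquad k=0,1,2,\dots.$$
Clearly $\cP\subset\cR$. We shall prove that \eqref{1.3} holds for \emph{all} $2<q\le\infty$ if
\begin{equation}\label{1.4}
\mu(\cR)=0.
\end{equation}
This contains the ergodic case. Indeed, an equidistributed geodesic spends a fraction $O(r^n)$ of its time in a ball of radius $r$, while one in $\cR$ spends a fraction $\gtrsim r$ in some such ball.

Our second result is that \eqref{1.4} holds on every real analytic manifold, unless all of its geodesics are closed. For analytic metrics, therefore, the theorem of Sogge and Zelditch is true in all dimensions and for all exponents. This covers, for instance, every analytic surface of revolution with a geodesic that is not closed, although individual eigenfunctions on such a surface can saturate \eqref{1.1} at the poles.

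It is then natural to expect that \eqref{1.2} suffices for all exponents on smooth manifolds as well. Our main result is that it does not. We shall construct a $C^\infty$ metric on $S^2$ satisfying \eqref{1.2} such that, for every orthonormal basis of eigenfunctions and all large $\la$,
\begin{equation}\label{1.5}
\#\bigl\{j:\ \la_j\le\la,\ \ \|e_j\|_{L^q}\ge c\la_j^{\sigma(q)}\ \text{ for all }\ 6\le q\le\infty\bigr\}\ge cN(\la),
\end{equation}
where $c>0$. Thus on smooth surfaces \eqref{1.2} implies \eqref{1.3} exactly when $2<q<6$. The geodesic flow of this metric has a one-parameter family of invariant tori on which it is an irrational translation. Each torus contains an arc of a fiber $S^*_xM$, and the focal point $x$ moves along a curve as the torus varies. The focusing is produced by a small lens, and it is undone exactly by a second lens.

One case is not decided here.

\medskip
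\noindent{\bf Problem.} Let $n\ge3$. Does \eqref{1.2} imply \eqref{1.3} for $q\ge q_c$ when the metric is smooth but not analytic?
\medskip

In Section 2 we prove \eqref{1.3} under the assumptions \eqref{1.2} and \eqref{1.4}. Section 3 treats analytic manifolds. In Section 4, which can be read independently, we construct the surface satisfying \eqref{1.5}.

\section{$L^q$ norms of typical eigenfunctions}

The goal of this section is the following result.

\begin{theorem}\label{thm2}
Let $\{e_j\}$ be any orthonormal basis of eigenfunctions on a compact manifold $(M,g)$ of dimension $n\ge2$.

{\rm(i)} If $\mu(\cP)=0$, there is a set of indices of density one along which $\|e_j\|_{L^q}=o(\la_j^{\sigma(q)})$ for every $2<q<q_c$.

{\rm(ii)} If $\mu(\cR)=0$, there is a set of indices of density one along which this holds for every $2<q\le\infty$.
\end{theorem}

Let $P=\sqrt{-\Delta_g}$, and let $e_\la$ denote an $L^2$-normalized eigenfunction with $Pe_\la=\la e_\la$. If $\varPi$ is the compact space of unit length geodesic segments, we set
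$$\cK(e_\la)=\sup_{\gamma\in\varPi}\int_{d(y,\gamma)\le\la^{-1/2}}|e_\la|^2\,dV,\qquad
\cB_r(e_\la)=r^{-1}\sup_{x\in M}\int_{B_r(x)}|e_\la|^2\,dV.$$
We need three known estimates. The first is from \cite{So11} for $n=2$ and \cite[Corollary 1.2]{BS} for $n\ge3$. It says that along any sequence of eigenfunctions with $\la\to\infty$,
\begin{equation}\label{2.1}
\cK(e_\la)\to0\quad\Longrightarrow\quad\|e_\la\|_{L^q}=o(\la^{\sigma(q)})\ \text{ for all }\ 2<q<q_c.
\end{equation}
The second is the localized bound \cite[(2.6)]{So16},
\begin{equation}\label{2.2}
\|e_\la\|_{L^{q_c}(B_r(x))}\le Cr^{-1/2}\la^{1/q_c}\|e_\la\|_{L^2(B_{2r}(x))},\qquad\la^{-1}\le r\le\operatorname{Inj}M.
\end{equation}
For the third, fix $0\le\chi\in{\mathcal S}(\R)$ with $\chi(0)=1$ and with $\hat\chi$ supported near the origin. Then for $\la\ge1$ (see \cite[Chapter 5]{SoB})
\begin{equation}\label{2.3}
\|\chi(P-\la)\|_{L^{q_c'}\to L^{q_c}}\le C\la^{2/q_c},\qquad
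|\chi(P-\la)(x,y)|\le C\bigl(\la/d(x,y)\bigr)^{\frac{n-1}2}.
\end{equation}
We also use the usual diagonal argument: if $a_j\ge0$ and $\{j:a_j>\delta\}$ has density zero for each $\delta>0$, then $a_j\to0$ along a set of density one.

The dynamics enters through the next lemma. For a function $f$ on $M$ we write $f_T(z)=T^{-1}\int_0^Tf(\gamma_z(t))\,dt$.

\begin{lemma}\label{lem2.2}
If $\mathcal F$ is a bounded equicontinuous family of real functions on $M$ and $T>0$, then
$$\limsup_{\la\to\infty}\frac1{N(\la)}\sum_{\la_j\le\la}\ \sup_{f\in\mathcal F}\int_Mf|e_j|^2\,dV\le\int_{S^*M}\sup_{f\in\mathcal F}f_T\,d\mu.$$
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem we may assume that $\mathcal F$ consists of finitely many smooth functions. Given $\delta>0$, let $A$ be a self-adjoint pseudodifferential operator of order zero whose principal symbol lies between $\sup_{\mathcal F}f_T$ and $\sup_{\mathcal F}f_T+\delta$. The number $\langle fe_j,e_j\rangle$ is unchanged if $f$ is replaced by $T^{-1}\int_0^Te^{itP}fe^{-itP}dt$. By Egorov's theorem this operator has principal symbol $f_T$. The sharp G{\aa}rding inequality therefore gives
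$$\langle fe_j,e_j\rangle\le\langle Ae_j,e_j\rangle+C(1+\la_j)^{-1},\qquad f\in\mathcal F.$$
By the local Weyl law, the mean of the right side tends to the integral of the principal symbol of $A$. (See \cite{SoH} for these tools.) Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
Apply Lemma \ref{lem2.2} to the functions
$$f^{\gamma,r}=\min\bigl(1,(2-d(\,\cdot\,,\gamma)/r)_+\bigr),\qquad\gamma\in\varPi,$$
with $r$ fixed. They equal one on the tubes in $\cK(e_j)$ once $\la_j\ge r^{-2}$.

If $z\notin\cP$, then $\gamma_z$ spends total time at most $2$ on any $\gamma\in\varPi$. Indeed, the nontangential intersections are countable, and since $t\mapsto\Phi_t(z)$ is injective, $\gamma_z$ runs along $\gamma$ at most once in each direction. If $r_k\to0$ and $\gamma_k\to\gamma$, then $\limsup f^{\gamma_k,r_k}\le1_\gamma$. By the compactness of $\varPi$ and Fatou's lemma,
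$$\limsup_{r\to0}\ \sup_{\gamma\in\varPi}f^{\gamma,r}_T(z)\le2/T,\qquad z\notin\cP.$$
Letting $r\to0$ and then $T\to\infty$, we obtain on any manifold
\begin{equation}\label{2.4}
\limsup_{\la\to\infty}\frac1{N(\la)}\sum_{0<\la_j\le\la}\cK(e_j)\le\mu(\cP).
\end{equation}
If $\mu(\cP)=0$, then $\cK(e_j)\to0$ along a set of density one, and \eqref{2.1} applies.
\end{proof}

For part (ii) we need the analog of \eqref{2.4} for balls.

\begin{lemma}\label{lem2.3}
If $\mu(\cR)=0$, then
$$\lim_{r\to0}\ \limsup_{\la\to\infty}\frac1{N(\la)}\sum_{\la_j\le\la}\cB_r(e_j)=0.$$
\end{lemma}

\begin{proof}
Let $\iota=\min(1,\operatorname{Inj}M)$. Geodesic segments of length at most $\iota$ are minimizing, so two visits of a geodesic to the same point are at least $\iota$ apart in time. Put
$$m_T(z)=\max_{x\in M}\#\{t\in[0,T]:\gamma_z(t)=x\}.$$
This is a bounded upper semicontinuous function.

Apply Lemma \ref{lem2.2} to $f^{x,r}=r^{-1}(2-d(\,\cdot\,,x)/r)_+$, $x\in M$, which is at least $r^{-1}$ on $B_r(x)$. Divide $[0,T]$ into closed intervals of length at most $\iota$. Each contributes at most $8$ to $\int_0^Tf^{x,r}(\gamma_z(t))\,dt$. If $r_k\to0$ and $x_k\to x$, then for large $k$ only the intervals containing a visit to $x$ contribute, and there are at most $2m_T(z)$ of these. Thus $\sup_xf^{x,r}_T$ is bounded uniformly in $r$, and its upper limit as $r\to0$ is at most $16m_T/T$. By Fatou's lemma it suffices to show that
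\begin{equation}\label{2.5}
\int_{S^*M}m_T\,d\mu=o(T),\qquad T\to\infty.
\end{equation}

To do this we use a selection argument of the type of Pliss's lemma. Let $E_{L,k}$ be the set of $z$ such that $\gamma_z$ is at one and the same point at times $0\le t_0<\dots<t_k$ with $t_i\le1+Li$ for every $i$. These sets are compact and decrease with $k$. By a diagonal argument $\bigcap_kE_{L,k}\subset\cR$, and so $\mu(E_{L,k})\to0$ as $k\to\infty$.

Let $t_1<\dots<t_m$ be the visits of $\gamma_z$ to a point during $[0,T]$. Call an index $i\le m-k$ good if $t_{i+l}-t_i\le Ll$ for all $1\le l\le k$, and bad otherwise. Take the first bad index $i$ and an $l$ with $t_{i+l}-t_i>Ll$, remove the block $[i,i+l)$, and repeat. The blocks are disjoint and cover the bad indices, so there are at most $T/L$ bad indices. If $i$ is good, then $\Phi_s(z)\in E_{L,k}$ for $s\in(t_i-\iota,t_i]$, and these intervals are disjoint. Hence
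$$m_T(z)\le k+T/L+\iota^{-1}\int_{-1}^T1_{E_{L,k}}(\Phi_s(z))\,ds.$$
Integrating, we get $\limsup_{T\to\infty}T^{-1}\int m_T\,d\mu\le1/L+\mu(E_{L,k})/\iota$. Letting $k\to\infty$ and then $L\to\infty$ gives \eqref{2.5}.
\end{proof}

Summing \eqref{2.2} over balls, as in \cite{So16}, improves the critical bound when the mass in $r$-balls is $o(r^{(n+1)/2})$. Lemma \ref{lem2.3} only gives $o(r)$. The next estimate shows that this is enough when combined with (i). The splitting by height in its proof comes from an argument of Bourgain for the Stein--Tomas theorem, which was adapted to eigenfunctions in \cite{So17,BS2}. A related criterion, for manifolds without caustics, is in \cite{SoII}.

\begin{proposition}\label{prop2.4}
Fix $2<s<q_c$. For small $r>0$ and $\la\ge r^{-1}$,
\begin{equation}\label{2.6}
\la^{-1}\|e_\la\|_{L^{q_c}}^{q_c}\le C\,\cB_r(e_\la)^{\frac2{n-1}}+C_r\bigl(\la^{-\sigma(s)}\|e_\la\|_{L^s}\bigr)^s,
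\end{equation}
where $C$ is independent of $r$.
\end{proposition}

\begin{proof}
Write $q=q_c$, so that $q-2=4/(n-1)$. Let
$$h=C_0(\la/r)^{\frac{n-1}4},\qquad\Omega=\{|e_\la|>h\},$$
with $C_0$ to be chosen. The integral of $|e_\la|^q$ off $\Omega$ is at most $h^{q-s}\|e_\la\|_{L^s}^s$. Since $\frac{n-1}4(q-s)+s\sigma(s)=1$, this accounts for the last term in \eqref{2.6}.

Let $X=\int_\Omega|e_\la|^q$ and $a=1_\Omega|e_\la|^{q-2}e_\la$. Since $\chi\ge0$ and $\chi(0)=1$,
$$X^2=|\langle a,e_\la\rangle|^2\le\langle\chi(P-\la)a,a\rangle.$$
Partition $M$ into the Voronoi cells $Q$ of a maximal $r$-separated set. Each cell lies in a ball of radius $r$ and is within distance $r$ of a bounded number of other cells. We use the first bound in \eqref{2.3} for such pairs of cells, and the second for all other pairs. This gives
$$X^2\le C\la^{2/q}\sum_Q\|a\|_{L^{q'}(Q)}^2+C(\la/r)^{\frac{n-1}2}\|a\|_{L^1}^2.$$
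Since $\|a\|_{L^1}\le X/h$, the last term is at most $X^2/2$ if $C_0$ is large.

Put $X_Q=\int_{\Omega\cap Q}|e_\la|^q$. Then $\|a\|_{L^{q'}(Q)}^2=X_Q^{1+(q-2)/q}$, and \eqref{2.2} gives $X_Q^{1/q}\le C\la^{1/q}\cB_r(e_\la)^{1/2}$. Summing over $Q$, we find that
$$X^2\le C\la\,\cB_r(e_\la)^{(q-2)/2}X,$$
which finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
Fix $\delta>0$. Since $\cP\subset\cR$, part (i) shows that for each fixed $r$ the last term in \eqref{2.6} tends to zero along a set of density one. So the upper density of $\{j:\la_j^{-1}\|e_j\|_{L^{q_c}}^{q_c}>\delta\}$ is at most that of $\{j:C\cB_r(e_j)^{2/(n-1)}>\delta/2\}$. By Lemma \ref{lem2.3} and Chebyshev's inequality, the latter tends to zero with $r$. As $\sigma(q_c)=1/q_c$, this proves \eqref{1.3} for $q=q_c$. The case $q=\infty$ follows from Bernstein's inequality
\begin{equation}\label{2.7}
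\|e_\la\|_{L^\infty}\le C\la^{n/q}\|e_\la\|_{L^q},\qquad 2\le q\le\infty,\quad\la\ge1.
\end{equation}
The other exponents follow by interpolation between $2$, $q_c$ and $\infty$.
\end{proof}

\section{Real analytic manifolds}

We now verify \eqref{1.4} for analytic metrics.

\begin{theorem}\label{thm3}
Let $(M,g)$ be a compact connected real analytic manifold of dimension $n\ge2$ with at least one geodesic that is not closed. Then $\mu(\cR)=0$. Consequently, every orthonormal basis of eigenfunctions satisfies \eqref{1.3} for all $2<q\le\infty$.
\end{theorem}

The hypothesis on the geodesics cannot be dropped, by \cite{Han2}. The proof uses two facts. A real analytic set is a locally finite union of connected analytic submanifolds, which we call strata (see \cite{BM}). Also, for any metric, the first variation formula says that
\begin{equation}\label{3.1}
dt=\eta\cdot dy-\xi\cdot dx\quad\text{on }S^*M\times\R,\qquad\text{where }(y,\eta)=\Phi_t(x,\xi).
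\end{equation}
The study of self-focal points of analytic metrics by these means goes back to \cite{SZ02}.

\begin{proof}
We first recall why $\mu(\cP)=0$. By \eqref{3.1}, $t$ is constant on each stratum of $\{(z,t):t>0,\ \Phi_t(z)=z\}$, so there are countably many periods. If $\mu(\cP)>0$, some $\Phi_t$ with $t>0$ is the identity on a set of positive measure. By analyticity it is the identity everywhere, contrary to the hypothesis.

Next we claim:
\begin{itemize}
\item[$(*)$] There is no piece of hypersurface $H\subset M$ with a smooth function $\ell>0$ on $H$ such that all geodesics from each $x\in H$ are back at $x$ at time $\ell(x)$.
\end{itemize}
Otherwise write $\Phi_{\ell(x)}(x,\xi)=(x,\kappa\xi)$. By \eqref{3.1}, the restriction of $\kappa\xi-\xi$ to $T_xH$ is $d\ell(x)$ for every $\xi\in S^*_xM$. The iterates $\kappa^m\xi$ are bounded, so $d\ell(x)=0$. At most two unit covectors have a given restriction to $T_xH$, so two of $\xi,\kappa\xi,\kappa^2\xi$ coincide. Thus every geodesic meeting $H$ is periodic, which contradicts $\mu(\cP)=0$.

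\smallskip
\emph{The case $n=2$.} Let $\mathcal S$ be the set of $(x,\ell)\in M\times(0,\infty)$ such that all geodesics from $x$ are at $x$ at time $\ell$. It is closed. Near each of its points it is the zero set of the analytic function $\int_{S^*_xM}|\gamma_{(x,\xi)}(\ell)-x|^2d\xi$, computed in a chart. By \eqref{3.1}, each stratum of $\mathcal S$ is immersed in $M$ by the projection. A stratum of positive dimension would then give a curve $H$ violating $(*)$. So $\mathcal S$ is countable.

Let $z\in\cR\setminus\cP$, with $x$, $L$, $t_k$ as in the definition of $\cR$. The covectors $\Phi_{t_k}(z)\in S^*_xM$ are distinct, and $\iota\le t_{k+1}-t_k\le2L$ for infinitely many $k$. Hence the analytic set
$$\{(\xi,t)\in S^*_xM\times(0,\infty):\ \gamma_{(x,\xi)}(t)=x\}$$
has infinitely many points in a compact set, and so it has a stratum of positive dimension. On this stratum $t$ equals a constant $\ell$, by \eqref{3.1}. An arc of directions therefore returns at time $\ell$, and by analyticity $(x,\ell)\in\mathcal S$. The geodesics through a countable set of points have measure zero, so $\mu(\cR)=0$.

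\smallskip
\emph{The case $n\ge3$.} We show that almost no geodesic passes three times through one point. Consider the analytic set
$$Y=\{(z,t_1,t_2):\ 0<t_1<t_2,\ \ \gamma_z(t_1)=\gamma_z(t_2)=\gamma_z(0)\}.$$
Suppose that the image of $Y\times\R$ under $(z,t_1,t_2,s)\mapsto\Phi_s(z)$ has positive measure. By Sard's theorem, this map is a submersion at some point of the product of a stratum with $\R$. We thus obtain a hypersurface $\Sigma\subset S^*M$, transverse to the flow, and smooth functions $t_1,t_2$ on $\Sigma$ with $(z,t_1(z),t_2(z))\in Y$.

After shrinking $\Sigma$, the projection $\Sigma\to M$ has constant rank and connected fibers. Since $\dim\Sigma=2n-2$ and the fibers lie in spheres of dimension $n-1$, the rank is $n-1$ or $n$. By \eqref{3.1}, the $t_i$ are constant on the fibers, so $t_i=\ell_i(x)$.

If the rank is $n-1$, the image of $\Sigma$ is a hypersurface $H$ and the fibers are open subsets of the spheres $S^*_xM$. By analyticity all geodesics from $x\in H$ return at time $\ell_1(x)$, contradicting $(*)$.

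If the rank is $n$, then \eqref{3.1} gives $\Phi_{t_i}(x,\xi)=(x,\xi+c_i)$, where $c_i=d\ell_i(x)$. Since $\mu(\cP)=0$, some $(x,\xi)\in\Sigma$ is not periodic, and for this $x$ the covectors $0,c_1,c_2$ are distinct. The fiber of $\Sigma$ over $x$ has dimension $n-2$ and lies in
$$\{\xi:\ |\xi|=|\xi+c_1|=|\xi+c_2|=1\}.$$
But three unit spheres in $\R^n$ with distinct centers meet in a set of dimension at most $n-3$. This contradiction completes the proof.
\end{proof}

\section{A surface with many large eigenfunctions}

This section is devoted to \eqref{1.5}.

\begin{theorem}\label{thm4}
There are a $C^\infty$ metric on $S^2$ with $\mu(\cP)=0$ and a constant $c>0$ such that \eqref{1.5} holds for every orthonormal basis of eigenfunctions and all large $\la$.
\end{theorem}

We start from a surface of revolution containing a flat cylinder, whose two caps act as perfect mirrors for a range of directions. We then insert two small lenses in the cylinder. The first focuses part of each plane wave to a point, in the manner of Luneburg's lens \cite{Lu}. The second cancels the first, by the odd perturbation device used to construct Zoll surfaces \cite[Chapter 4]{Be}.

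\subsection{Radial metrics}

Consider a metric $a(\rho)^2d\rho^2+\rho^2d\phi^2$ on a disc $\rho\le R$. It is smooth at the center if $a=1+\rho^2\kappa(\rho^2)$ there with $\kappa$ smooth. A unit speed geodesic entering the disc with angular momentum $p=\rho^2\dot\phi\ne0$ turns at $\rho=|p|$ and leaves again. Meanwhile $\phi$ advances by $\cA(a1_{[0,R]})(p)$, where
$$\cA k(p)=2\int_{|p|}^\infty\frac{p\,k(\rho)}{\rho\sqrt{\rho^2-p^2}}\,d\rho.$$
So \emph{replacing $a$ by $a+k$, with $k$ supported in $[0,R]$, rotates the outgoing geodesic through the angle $\cA k(p)$.} The operator $\cA$ is inverted by Abel's formula.

\begin{lemma}\label{lem4.2}
For each odd $F\in C^\infty(\R)$ supported in $[-R,R]$ there is a function $k_F(\rho)=\rho^2\kappa(\rho^2)$, with $\kappa\in C^\infty([0,\infty))$, which vanishes for $\rho\ge R$ and satisfies $\cA k_F=F$. The map $F\mapsto\kappa$ is linear and continuous in the $C^\infty$ topology.
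\end{lemma}

\begin{proof}
Write $F(p)=pF_1(p^2)$, and let $Wf(u)=\int_0^\infty f(u+v)v^{-1/2}dv$. Then $\cA k_F(p)=p\,W\kappa(p^2)$ and $W^2f(u)=\pi\int_u^\infty f$. So we may take $\kappa=-\pi^{-1}W(F_1')$.
\end{proof}

\subsection{The mirrors}

Take a smooth sphere of revolution $ds^2+\psi(s)^2d\theta^2$ which is round near the poles, with $\psi=1$ on the cylinder $Z=\{|s|\le1\}$ and $\psi'\ne0$ elsewhere. We view $Z$ as a strip in the $(\theta,s)$-plane, with $\theta$ taken modulo $2\pi$. With $\rho=\psi(s)\in[0,1)$, the metrics of the upper and lower caps are $a_\pm(\rho)^2d\rho^2+\rho^2d\theta^2$, where $\inf a_\pm>0$.

Suppose that a geodesic leaves $Z$ along an oriented line $\ell$, and that its horizontal velocity $p$ satisfies $0<|p|<1$. Then $p$ is its angular momentum in the cap. It reenters $Z$ along the image of $\ell$ under
$$(\theta,s)\mapsto(\theta+\Theta_\pm(p),-s),\qquad\Theta_\pm(p)=\frac{2p}{\sqrt{1-p^2}}+\cA(a_\pm1_{[0,1]})(p).$$
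The functions $\Theta_\pm$ are odd and smooth for $0<|p|<1$. Let $I=[\frac14,\frac34]$. We claim that, by adding nonnegative functions in $C_0^\infty((0,1))$ to $a_\pm$, we can arrange that
\begin{equation}\label{4.1}
\Theta_+\equiv\pi,\qquad\Theta_++\Theta_-\equiv2\pi\sqrt2\pmod{2\pi}\quad\text{on }I.
\end{equation}

To see this, choose an odd $G\in C_0^\infty((-\frac78,\frac78))$ equal to $-\Theta_+$ on $I$. Choose $0\le w\in C_0^\infty((\frac78,1))$ with integral one, and let
$$k_*(\rho)=\pi^{-1}\int_\rho^\infty w(R)(1-\rho^2/R^2)^{-1/2}\,dR.$$
This function is smooth for $\rho>0$, as the substitution $R=\rho t$ shows. It vanishes near $\rho=1$ and is at least $1/\pi$ on $[0,\frac78]$. Also $\cA k_*=1$ on $I$, since a great circle advances by $\pi$ while crossing a hemisphere. Let $\zeta\ge0$ be a smooth cutoff vanishing near $0$ and equal to one on $[\frac14,\infty)$. For all large $\beta$ the function $\zeta(k_G+\beta k_*)$ is nonnegative, and adding it to $a_+$ makes $\Theta_+=\beta$ on $I$. The same works for the lower cap, which gives \eqref{4.1}. From now on $a_\pm$ denote these modified functions.

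\subsection{The lenses}

Fix an even smooth function $0\le\chi_0\le1$ which is positive exactly on $(-1,1)$ and equals one on $[-\frac12,\frac12]$. Put
$$F_0(b)=\chi_0(b)\arcsin(8\e b),\qquad J=[\tfrac14,\tfrac12],$$
where $0<\e\le1/800$ is fixed so small that $|k_{F_0}|\le1/4$. We call a triple $(F,F_+,F_-)$ of odd smooth functions supported in $[-1,1]$ \emph{admissible} if
\begin{gather*}
F=F_0\ \text{ on }J,\qquad F_0/2\le F\le2F_0\ \text{ on }[0,1],\qquad|k_F|\le1/2,\\
F_\pm=0\ \text{ on }I,\qquad|k_{F_\pm}|\le a_\pm/2.
\end{gather*}

Such a triple defines a smooth metric on $S^2$ as follows. In the caps we replace $a_\pm$ by $a_\pm+k_{F_\pm}$. This preserves \eqref{4.1}, and the result is smooth across $|s|=1$ because $\psi'$ vanishes to infinite order there. In the discs $D_\pm\subset Z$ of radius $\e$ about $o_+=(0,0)$ and $o_-=(\pi,0)$ we replace the flat metric, in polar coordinates, by
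$$\bigl(1\pm k_F(\rho/\e)\bigr)^2d\rho^2+\rho^2d\phi^2.$$
A geodesic arriving at the lens $D_\pm$ along a line with angular momentum $b$ about $o_\pm$ leaves along the same line rotated about $o_\pm$ through the angle $\pm F(b/\e)$.

These angles are smaller than $1/40$. Hence a geodesic entering $Z$ with $|p|\in I$ crosses $Z$ and meets at most one lens while doing so. If $|p|\in I_0=[\frac13,\frac23]$ on entry, then $|p|\in I$ on exit.

\begin{lemma}\label{lem4.3}
Suppose that a geodesic of an admissible metric enters $Z$ from below along a line $\ell$, and that $|p|\in I$ both then and when it leaves $Z$ at the top. Then it next enters $Z$ from below along the horizontal translate of $\ell$ by $2\pi\sqrt2\operatorname{sgn}p$.
\end{lemma}

\begin{proof}
The map $S(\theta,s)=(\theta+\pi,-s)$ is an orientation reversing isometry of the flat cylinder which exchanges $o_+$ and $o_-$. We show that the geodesic next leaves $Z$ at the bottom along $S\ell$. The lemma then follows from \eqref{4.1}.

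If $\ell$ misses the lenses, so does $S\ell$, and this is immediate from \eqref{4.1}. Otherwise $\ell$ meets $D_\pm$ with some angular momentum $b$. The geodesic leaves $Z$ along the line $\ell'$ obtained by rotating $\ell$ through $\vartheta=\pm F(b/\e)$ about $o_\pm$. By \eqref{4.1} it comes back along $S\ell'$. This is the line $S\ell$ rotated through $-\vartheta$ about $o_\mp$, and its angular momentum about $o_\mp$ is $-b$. The lens $D_\mp$ rotates it through $\mp F(-b/\e)=\vartheta$, which restores $S\ell$.
\end{proof}

\subsection{Periodic geodesics}

Lemma \ref{lem4.3} does not control all geodesics. We use the remaining freedom in the triple to deal with the others. The idea of perturbing Poincar\'e maps is classical \cite{KT}, but here the perturbations must remain admissible.

\begin{lemma}\label{lem4.4}
There is an admissible metric with $\mu(\cP)=0$.
\end{lemma}

\begin{proof}
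Let $V$ be the space of triples $v=(f,f_+,f_-)$ of odd smooth functions such that, on $[0,\infty)$, the function $f$ has compact support in $(0,1)\setminus J$ and $f_\pm$ have compact support in $(0,1)\setminus I$. Choose $v_1,v_2,\dots\in V$ whose span is dense in $V$ for the $C^\infty$ topology. Since $F_0>0$ on $(0,1)$, we can scale them so that
$$(F_0,0,0)+\sum_i\tau_iv_i$$
converges absolutely in every $C^m$ norm and is admissible for all $\tau\in[-1,1]^{\mathbb N}$. Let $g_\tau$ be the corresponding metric. We shall show that almost every $\tau$, for the product measure, will do.

Call a geodesic \emph{exceptional} if it passes through a pole or contains a horizontal segment in the flat part of $Z$. For each $\tau$ these geodesics lie in finitely many one-parameter families, so they have measure zero. Let $\Sigma$ be the surface of unit covectors which are based on, and transverse to, the curves $\{s=\pm\frac12\}$ and $\{\theta=\frac\pi2,\ |s|<\frac12\}$. It does not depend on $\tau$. We use position and angle as coordinates on it.

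\smallskip
\emph{Claim.} Every nonexceptional closed geodesic $\gamma$ of $g_\tau$ passes through some $z\in\Sigma$. Moreover, if $R$ is its Poincar\'e map on $\Sigma$, there is a $v\in V$ such that the derivative $\partial_v\,dR(z)$ in the direction $v$ is not zero.

\smallskip
Let us first see that the claim suffices. The map $v\mapsto\partial_v\,dR(z)$ is linear and continuous, so $\partial_{\tau_i}dR(z)\ne0$ for some $i$. Let $\mathcal N_i$ be the set of pairs $(\tau,z)$, with $z\in\Sigma$ periodic for $g_\tau$, such that the return map belonging to one of the periods of $z$ has this property. This set is $\sigma$-compact. If all $\tau_j$ with $j\ne i$ are frozen, the resulting slice is covered by countably many sets of the form
$$\{(\tau_i,z):\ R(z)-z=0,\ \ \partial_{\tau_i}dR(z)\ne0\},$$
with $R$ smooth in $(\tau_i,z)$. These are null sets, because all derivatives of a smooth function vanish at almost every one of its zeros. By Fubini's theorem, for almost every $\tau$ the nonexceptional closed geodesics meet $\Sigma$ in a null set, and hence $\mu(\cP)=0$.

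To prove the claim, note what happens when $tv$ is added to the triple. The passage through a cap or a lens is followed by a shear
$$(\phi,b)\mapsto(\phi+th(b),b),$$
where $\phi$ is the angle, $b$ is the angular momentum, and $h$ is $f_\pm$ or $\pm f(\cdot/\e)$, respectively. In these coordinates the invariant symplectic form is $\omega=db\wedge d\phi$. Number the passages of $\gamma$ by $m$, and suppose that $h_m(b_m)=0$ for each of them. Then $z$ remains fixed. The product rule and the invariance of $\omega$ give
\begin{equation}\label{4.2}
\omega\bigl(u,(dR)^{-1}(\partial_v\,dR)u\bigr)=\sum_mh_m'(b_m)\,db_m(u)^2,\qquad u\in T_z\Sigma.
\end{equation}
Here $b_m$ is regarded as a function on $\Sigma$, and $db_m\ne0$. So it is enough to find $v$ with all $h_m(b_m)=0$ and all $h_m'(b_m)\ge0$, at least one of the latter being positive.

\smallskip
\emph{Case 1: $\gamma$ enters a cap.} Then it crosses one of the circles $s=\pm\frac12$ transversally. If $|p|\in I$ at all of its visits to the caps, then it visits the two caps alternately, and by Lemma \ref{lem4.3} it is not closed. So at some visit $|p|=p_*\in(0,1)\setminus I$. For that cap take $f_\pm$ with $f_\pm(p_*)=0$ and $f_\pm'(p_*)=1$, supported so close to $\pm p_*$ that it vanishes near the other values of $p$ along $\gamma$. Let the other two components of $v$ be zero. Since $f_\pm'$ is even, \eqref{4.2} is not identically zero.

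\smallskip
\emph{Case 2: $\gamma$ stays in $Z$.} It has no horizontal segments, so the maximum of $|s|$ on $\gamma$ is attained in a closed lens. Thus $|s|\le\e$ on $\gamma$. Lift $\gamma$ to the plane, where the lenses are centered at the points $(\pi m,0)$. Its straight segments join different lenses and so are nearly horizontal. Since the deflections are small, $\gamma$ always moves in the same direction, which we may take to be to the right. It meets every closed lens in turn, and it crosses $\Sigma$.

Let $b_m\in[-\e,\e]$ be its angular momentum at the $m$th lens. Let $\alpha_m\ne0$ be the angle that the following segment makes with the horizontal. Then
$$b_{m+1}=b_m-\pi\sin\alpha_m,\qquad\alpha_m-\alpha_{m-1}=(-1)^mF(b_m/\e).$$
Put $b_*=\max|b_m|>0$. If $b_m=b_*$, then $\alpha_m>0>\alpha_{m-1}$. If $b_m=-b_*$, then $\alpha_m<0<\alpha_{m-1}$. In both cases $(-1)^mF(b_*/\e)>0$. Since $F\ge0$ on $[0,1]$, we conclude that $b_*<\e$ and that $|b_m|=b_*$ \emph{only at passages through} $D_+$.

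The first relation also gives $|\alpha_m|\le\e$. Hence
$$F(b_*/\e)\le2\e<\arcsin(2\e)=\min_JF,$$
so $b_*/\e\notin J$. We may therefore take $f$ with $f(b_*/\e)=0$ and $f'(b_*/\e)=1$, vanishing near the other values of $|b_m|/\e$. With $f_\pm=0$, the expression \eqref{4.2} is again not identically zero.
\end{proof}

\subsection{Quasimodes}

Fix the metric given by Lemma \ref{lem4.4}. Use $(\theta,p)$ as coordinates for the geodesics crossing $s=-\frac12$ upward with $p\in I_0$. By Lemma \ref{lem4.3}, the first return map of this section is
$$(\theta,p)\mapsto(\theta+2\pi\sqrt2,\,p).$$
It preserves $p\,d\theta$, so by the first variation formula \eqref{3.1} the return time is a constant $T$. The orbits with a given $p$ therefore fill an embedded Lagrangian torus $\Lambda_p\subset S^*M$. It depends smoothly on $p\in I_0$ and carries the invariant density $|d\theta\,dt|$.

One generator of $H_1(\Lambda_p)$ is the $\theta$-circle in the section, with action $2\pi p$ and Maslov index zero. A second is an orbit segment of length $T$, closed up along that circle. It has action $T-2\pi\sqrt2\,p$, and its Maslov index $\nu$ is independent of $p$. The Bohr--Sommerfeld--Maslov conditions for $\Lambda_p$ at frequency $\la$ thus read
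\begin{equation}\label{4.3}
\la=\frac{2\pi}T\bigl(l+\sqrt2\,m+\nu/4\bigr),\qquad p=m/\la\in I_0,\qquad l,m\in{\mathbb Z}.
\end{equation}
Let $\mathcal Q$ be the set of these frequencies $\la\ge1$. Then for large $\Lambda$
\begin{equation}\label{4.4}
\#(\mathcal Q\cap[1,\Lambda])\ge c\Lambda^2,\qquad\text{and}\qquad|\la^2-\la'^2|\ge c\ \text{ for distinct }\la,\la'\in\mathcal Q.
\end{equation}
The first bound follows by counting the pairs with $\Lambda/3\le m\le\Lambda/2$ and $3m/2\le\la\le\Lambda$. The second holds because $|l+\sqrt2\,m|\ge c/(1+|m|)$ for integers $(l,m)\ne(0,0)$.

We now use the leading order of Maslov's construction (see \cite{MF}, \cite{Du}, \cite{CdV}). Given a compact Lagrangian submanifold of $S^*M$ with a smooth invariant positive density, and a frequency $\la$ satisfying the quantization conditions, it produces a Lagrangian state $u_\la$ with semiclassical parameter $1/\la$ such that
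\begin{equation}\label{4.5}
\|u_\la\|_{L^2}\le C,\qquad\|(\Delta_g+\la^2)u_\la\|_{L^2}\le C.
\end{equation}
The principal symbol of $u_\la$ is the square root of the density, up to a locally constant unimodular factor. We apply this to $\Lambda_p$ for $\la\in\mathcal Q$. The constants are uniform, since the phases and amplitudes can be taken from finitely many families that are smooth in $p\in I_0$.

We claim that for large $\la\in\mathcal Q$
\begin{equation}\label{4.6}
\|u_\la\|_{L^\infty}\ge c\la^{1/2}.
\end{equation}
Let $\mathbf n(\vartheta)$ be the vector $(p,\sqrt{1-p^2})$ rotated through the angle $\vartheta$, and put
$$x_p=o_++\tfrac18\mathbf n(0),$$
which lies in the flat part of $Z$. The torus $\Lambda_p$ contains every geodesic entering $Z$ from below with direction $\mathbf n(0)$. Consider those that meet $D_+$ with angular momentum $b\in\e J$. They leave the lens with direction $\mathbf n(\vartheta)$, where $\vartheta=\arcsin(8b)$, and with angular momentum $b=\frac18\sin\vartheta$. This is the angular momentum of the line through $x_p$ with that direction. So \emph{all of these geodesics pass through $x_p$.}

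It follows that an open piece of $\Lambda_p$ has the form $\{(x_p+t\mathbf n(\vartheta),\mathbf n(\vartheta))\}$. This piece is generated by the phase function $(x-x_p)\cdot\mathbf n(\vartheta)$. Let $B$ be a semiclassical pseudodifferential operator whose symbol is a nonnegative bump function, of small fixed support, centered at a point of this piece over $x_p$. Up to a unimodular constant,
$$Bu_\la(x)=\la^{1/2}\int e^{i\la(x-x_p)\cdot\mathbf n(\vartheta)}a(x,\vartheta)\,d\vartheta+O(\la^{-1/2}),$$
where $a(x_p,\vartheta)\ge0$ and $\int a(x_p,\vartheta)\,d\vartheta\ge c$. Hence $|Bu_\la(x_p)|\ge c\la^{1/2}$. The kernel of $B$ is $O(\la^2(1+\la d(x,y))^{-3})$, so $B$ is uniformly bounded on $L^\infty$. This proves \eqref{4.6}.

\subsection{From quasimodes to eigenfunctions}

To finish, we count the eigenvalues in short windows, as in \cite{Ze,Ha}.

\begin{proof}[Proof of Theorem \ref{thm4}]
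On any compact surface we have, for $\la\ge1$,
\begin{equation}\label{4.7}
\|w\|_{L^\infty}\le C\la^{1/2}\bigl(\|w\|_{L^2}+\la^{-1}\|(\Delta_g+\la^2)w\|_{L^2}\bigr).
\end{equation}
Indeed, the spectral projection of $P=\sqrt{-\Delta_g}$ onto $[k,k+1)$ has $L^2\to L^\infty$ norm $O((1+k)^{1/2})$ (see \cite{So88}). This handles the terms with $|k-\la|\le2$. For the others we use the Schwarz inequality and
$$\sum_{|k-\la|>2}\frac{1+k}{(k-\la)^2(k+\la)^2}\le C\la^{-1}.$$

Let $\{e_j\}$ be any orthonormal basis of eigenfunctions. For $\la\in\mathcal Q$ and $K\ge1$ set
$$W_\la=\{j:|\la_j^2-\la^2|\le K\},\qquad w=u_\la-\sum_{j\in W_\la}\langle u_\la,e_j\rangle e_j.$$
By \eqref{4.5}, $\|w\|_{L^2}\le C/K$ and $\|(\Delta_g+\la^2)w\|_{L^2}\le C$. So \eqref{4.7} gives $\|w\|_{L^\infty}\le C\la^{1/2}(K^{-1}+\la^{-1})$. Fix $K$ large. Then \eqref{4.6} and the Schwarz inequality show that, for $\la\in\mathcal Q$ larger than some $\la_*$, the set $W_\la$ is nonempty and
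\begin{equation}\label{4.8}
\max_{j\in W_\la}\|e_j\|_{L^\infty}\ge c\,(\#W_\la)^{-1/2}\la^{1/2}.
\end{equation}

By the separation in \eqref{4.4}, each index belongs to at most $C_K$ of the sets $W_\la$. Weyl's law therefore gives, for large $\Lambda$,
$$\sum_{\la\in\mathcal Q\cap[\la_*,\Lambda-1]}\#W_\la\le C_KN(\Lambda)\le C\Lambda^2.$$
By \eqref{4.4} this sum has at least $c\Lambda^2$ terms, so at least half of the terms are bounded by a fixed constant. For each of these, \eqref{4.8} provides an index $j\in W_\la$ with $\|e_j\|_{L^\infty}\ge c\la_j^{1/2}$. Each index is obtained at most $C_K$ times. Hence there are at least $cN(\Lambda)$ such indices with $\la_j\le\Lambda$. For these, \eqref{2.7} gives
$$\|e_j\|_{L^q}\ge c\la_j^{1/2-2/q}=c\la_j^{\sigma(q)},\qquad6\le q\le\infty,$$
which is \eqref{1.5}.
\end{proof}

Since the rotation number is irrational, every geodesic on $\Lambda_p$ returns to $x_p$ at a positive rate without closing up. So this surface has $\mu(\cP)=0<\mu(\cR)$, as Theorem \ref{thm2} requires.

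\end{document}
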